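\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\epsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\sw}{\mathsf w}
\newcommand{\g}{\mathfrak g}

\title{The Complete One-Loop Potential\\ of a Bulk-Boundary System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the one-loop effective potential of the Mirabelli-Peskin model, 5D super Yang-Mills theory on an interval of length $L$ with chiral multiplets at its ends. The gauge group, the matter and superpotentials on both branes, and the profile of the bulk background are arbitrary. Scalar, vector, ghost and fermion loops are included to all orders in the $D$- and $F$-terms. The result is a product of finite determinants. The $\delta(0)$ terms are removed exactly, already at a finite Kaluza-Klein cutoff. We give all ultraviolet divergences of the potential of the brane scalars. In the vacua of models without a superpotential we also carry out the momentum integral. The vacuum energy becomes an integral of Weber functions over a finite range, and its finite part falls off as $1/L$ when a non-Abelian $D$-term is present. For $D$-flat branes we obtain the Casimir energy to all orders in the $F$-terms.
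\end{abstract}

\section{Introduction}

Mirabelli and Peskin \cite{MP} coupled 5D super Yang-Mills theory on $S^1/Z_2$ to chiral multiplets on the fixed planes, as a simple analogue of the Ho\v rava-Witten construction. Eliminating the auxiliary fields produces vertices proportional to $\delta(0)$. They showed in examples that these cancel against Kaluza-Klein (KK) sums. Belyaev \cite{Bel} later formulated the classical theory on the interval without such terms.

The Coleman-Weinberg potential \cite{CW} of this model was studied by Ichinose and Murayama \cite{IM}. They computed the scalar loop, fixed the remainder by a supersymmetry condition, and omitted propagation between the branes. For $SU(2)$ with one doublet they found that $\delta(0)$ is replaced by a multiple of $k\coth kL$, and they displayed the eigenvalues on several sections of field space. For a piecewise constant bulk background they proposed a new scalar-loop Casimir energy with undetermined coefficients. A sequel \cite{IM2} adds a superpotential on one brane and expands in the couplings.

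Other parts of the problem have been treated separately. The one-loop K\"ahler potential of 5D theories with general boundary terms is known \cite{Sak}; it controls the potential to second order in the auxiliary fields. Bulk and brane divergences of the gauge kinetic terms were computed in \cite{GNH}. The Casimir energy due to brane messengers is known at lowest order in the gauge coupling \cite{MP,MR}. Abe, Higaki and Kobayashi \cite{AHK} found the classical spectrum of charged hypermultiplets in the linear scalar profile induced by Abelian Fayet-Iliopoulos (FI) terms.

To our knowledge the full potential has not been computed. The difficulty is that a brane expectation value is a source for the bulk scalar. In a non-Abelian theory the resulting profile gives position-dependent masses to the whole vector multiplet. The new results of this paper are the following.
\begin{enumerate}
\item A formula for the complete one-loop potential, for any compact group, both branes and any bulk profile (Theorem 1). The $\delta(0)$ terms are removed by a change of variables of unit Jacobian.
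\item All divergences of the potential of the brane scalars (Theorem 2).
\item The vacuum energy in every vacuum of a model without superpotential, with the momentum integral performed (Theorem 3), and its behaviour at large $L$ (Theorem 4).
\item The Casimir energy of two $D$-flat branes to all orders in the $F$-terms.
\end{enumerate}
We use two known ideas. One is to regard the 5D theory as a 4D theory with an infinite-dimensional gauge group \cite{AGW,Heb}. The other is to factorize a determinant into a Dirichlet part and a boundary part \cite{GY,For,BFK}.

Sec.~2 prepares the 4D formula. Secs.~3 and 4 apply it to the model, and Sec.~5 gives the general result and its divergences. Sec.~6 finds the vacua and their spectrum. Sec.~7 evaluates the potential in four cases, the first two being those of \cite{IM}. Limits and estimates are proved in three appendices.

\section{Effective Potential of a 4D Gauge Model}

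Consider a 4D $\mathcal N=1$ theory with canonical kinetic terms, scalars $z$ in a complex space $\mathcal H$, and gauge algebra $\mathcal G$. Complex conjugation, $\re$ and $\im$ refer to fixed orthonormal bases, real in the case of $\mathcal G$. Write a gauge transformation as $\delta z=-iQ\ep/\sqrt2$. For a linear representation $Q\ep=\sqrt2\,\ep^aT^az$, but an inhomogeneous term is allowed. The potential is
\begin{equation}
V=-\tfrac12|D|^2+M(D)-|F|^2-(F\cdot\partial W+\text{c.c.}),
\label{V4}
\end{equation}
where $M$ is the moment map. The first variation of $M(\ep)$ is $\sqrt2\re\langle\delta z,Q\ep\rangle$. The second-order part of $M(D)$ is $\delta z^\dagger\cD\,\delta z$, with $\cD=D^aT^a$.

Expand about constant $z,D,F$, which need not solve the field equations. Integrating out $\delta D$ adds $|\re Q^\dagger\delta z|^2$ to the potential. We use the background 't Hooft-Feynman gauge
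\begin{equation}
\mathcal L_{\rm gf}=-\tfrac12\big|\partial^mA_m+\sqrt2\im Q^\dagger\delta z\big|^2 .
\label{gf}
\end{equation}
It cancels the vector-scalar mixing and adds $|\im Q^\dagger\delta z|^2$. The two squares combine into $\delta z^\dagger QQ^\dagger\delta z$.

Put $w_{AB}=\partial_A\partial_BW$, $B_{AB}=-F^C\partial_A\partial_B\partial_CW$, and
\begin{equation}
\cB=\begin{pmatrix}\bar ww+\cD&\bar B\\ B&w\bar w+\bar\cD\end{pmatrix},\qquad
\sw=\begin{pmatrix}0&\bar w\\ w&0\end{pmatrix},\qquad \hat X=X\oplus\bar X .
\label{Bdef}
\end{equation}
After $\delta F$ is integrated out, the scalars $(\delta z,\delta\bar z)$ have squared mass matrix $\hat Q\hat Q^\dagger+\cB$. The vectors and ghosts have $\re Q^\dagger Q$. The Weyl fermions have mass matrix $M_F=\left(\begin{smallmatrix}w&\bar Q\\Q^\dagger&0\end{smallmatrix}\right)$. Writing their determinant in first-order form and eliminating the gauginos gives
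\[
\det(k^2+M_F^\dagger M_F)=\det\begin{pmatrix}k+i\sw&i\hat Q\\ i\hat Q^\dagger&k\end{pmatrix}
=k^{2(\dim\mathcal G-\dim\mathcal H)}\det(k^2+\hat Q\hat Q^\dagger+ik\sw).
\]
Vectors and ghosts together have weight $\frac42-1=1$. With $k$ the Euclidean momentum, the one-loop potential is therefore
\begin{gather}
V_1=\int\frac{d^4k}{(2\pi)^4}\ln Z(k),\label{V1}\\
Z=k^{2(\dim\mathcal H-\dim\mathcal G)}\,
\frac{\det(k^2+\re Q^\dagger Q)\,\det(k^2+\hat Q\hat Q^\dagger+\cB)^{1/2}}
{\det(k^2+\hat Q\hat Q^\dagger+ik\sw)} .
\label{Z4}
\end{gather}
The scalar and fermion determinants differ only by the replacement $\cB\to ik\sw$. This will let us treat them together.

\section{The Model on the Interval}

Let $G$ be compact, with algebra $\g$ of dimension $n$. The branes $i=0,L$ sit at $y_0=0$ and $y_L=L$. They carry chiral multiplets $(\phi_i,\psi_i,F_i)$ in representations $R_i$ free of perturbative anomalies, with invariant superpotentials $W_i$. Set $R=R_0\oplus R_L$ and $N=\dim R$.

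Bulk fields are canonically normalized on $[0,L]$. The couplings are included in the Hermitian generators $T^a$, and $\nabla=\partial+iA$. In terms of the orbifold coupling $g$ of \cite{IM}, $T^a=\hat g\,t^a$ with $\hat g=g/\sqrt2$.

Use $D=\nabla_5\Phi-X^3$ as the auxiliary field, where $X^3$ is the even auxiliary field of the 5D multiplet. Then $\frac12(X^3)^2-\frac12(\nabla_5\Phi)^2=\frac12D^2-D\cdot\nabla_5\Phi$. After an integration by parts on the circle, the potential has the form (\ref{V4}) with $|D|^2=\int_0^LD^2dy$ and
\begin{equation}
M(\ep)=-\int_0^L\Phi\cdot\nabla_5\ep\,dy+\sum_i\ep(y_i)\cdot\mu_i,\qquad
\mu_i^a=\phi_i^\dagger T^a\phi_i-\zeta_i^a .
\label{M}
\end{equation}
The $\zeta_i$ are FI constants for the Abelian factors.

The whole action is that of Sec.~2 \cite{AGW,Heb,Bel}, with $\mathcal G$ the $\g$-valued functions on $[0,L]$ and
\[
z=(\Sigma,\phi_0,\phi_L),\qquad \Sigma=-(\Phi+iA_5)/\sqrt2 .
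\]
For example, the kinetic term of $\Sigma$ is $-\frac12(\nabla_m\Phi)^2-\frac12F_{m5}^2$. The auxiliary field of $\Sigma$ decouples.

A gauge transformation sets the background $A_5$ to zero and moves the Wilson line into the fields at $y=L$. We use this gauge throughout, and write $\eta_i=\langle\phi_i\rangle$. The classical equations for $D$, $\Phi$ and $F_i$ give
\begin{equation}
D=\Phi'=\frac{\mu_0+\mu_L}{L},\qquad \Phi(0)=-\mu_0,\qquad \Phi(L)=\mu_L,\qquad F_i=-\overline{\partial W_i}.
\label{elim}
\end{equation}
The remaining tree potential is
\begin{equation}
V_0(\eta)=\frac{|\mu_0+\mu_L|^2}{2L}+\sum_i|\partial W_i|^2 .
\label{V0}
\end{equation}

\section{Quantization about a General Background}

We do not impose (\ref{elim}) yet. The background consists of any $C^1$ profile $\Phi(y)$, any continuous $D(y)$, and constants $\eta_i,F_i$. Define
\begin{gather*}
\vp=\ad\Phi,\qquad d=\ad D,\qquad \cD_i=D^a(y_i)T^a\big|_{R_i},\\
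q_i\ep=\sqrt2\,\ep^aT^a\eta_i,\qquad K_i=q_i^\dagger q_i,\qquad\kappa_i=\re K_i .
\end{gather*}
The matrices $\vp$ and $d$ are Hermitian and purely imaginary. The commutation relations give
\begin{equation}
K_i=\kappa_i-\ad\mu_i .
\label{K}
\end{equation}
From now on $\cD,w,B,\cB,\sw$ denote the finite matrices of the brane fields. Symbols without the index $i$ are direct sums over the two branes. In the bulk, the matrix (\ref{Bdef}) reduces to multiplication by $\hat d$. The operator $Q$ is
\begin{equation}
Q\ep=\big(\ep'+\vp\ep,\ q_0\ep(0),\ q_L\ep(L)\big).
\label{Q}
\end{equation}

We regulate the KK sums by truncating the quadratic action. Even fields, including $\delta D$, the ghosts and the gauge condition, are restricted to $\cos(\pi jy/L)$ with $0\le j\le J$. Odd fields are restricted to $\sin(\pi jy/L)$ with $1\le j\le J$. Let $P$ and $\Pi$ be the two projections, with $\Pi=1$ on the brane fields, and put $Q_J=\Pi QP$. The scalar and fermion determinants in (\ref{Z4}) now contain $Q_J$, and the vector mass matrix is $P\re(Q^\dagger Q)P$. Also $\dim\mathcal H-\dim\mathcal G=N-n$. Call the result $Z_J$. We let $J\to\infty$ at fixed $k$, and then integrate over $k\le\Lambda$.

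The brane blocks of $Q_JQ_J^\dagger$ contain $\frac{2J+1}{L}q_iq_i^\dagger$. These are the $\delta(0)$ terms. To remove them, let $(\sigma,u)$ be the fluctuation of $(\Sigma,\phi)$, and define the $2n\times N$ matrix
\begin{equation}
r=\diag(q_0^\dagger,-q_L^\dagger).
\end{equation}
Let $\ell(y)$ be the linear function with end values $(\ell(0),\ell(L))=ru$. Make the shift
\begin{equation}
\sigma=\tilde\sigma+\Pi\ell ,
\label{shift}
\end{equation}
which has unit Jacobian. If $\ep=P\ep$, then $\ep'=\Pi\ep'$, and so
\[
\int_0^L\ep'^\dagger\,\Pi\ell\,dy=-\sum_i\ep(y_i)^\dagger q_i^\dagger u_i-\int_0^L\ep^\dagger\ell'\,dy .
\]
The sum on the right cancels the brane terms in $\langle Q\ep,(\sigma,u)\rangle$. Hence, for every $J$,
\begin{equation}
Q_J^\dagger(\sigma,u)=-\tilde\sigma'-\ell'+P\vp\,(\tilde\sigma+\Pi\ell).
\label{Qdag}
\end{equation}
No singular term remains. As $J\to\infty$ the fluctuation obeys the boundary condition $(\sigma(0),\sigma(L))=ru$. Its real part is the linearization of the condition on $\Phi$ in (\ref{elim}), which is the one used in \cite{Bel}. Its imaginary part comes from the gauge fixing.

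\section{Bulk and Boundary Quantum Effects}

\subsection{The general formula}

For a Hermitian $n\times n$ potential $U(y)$, let $C$ and $S$ be the matrix solutions of $\sigma''=(k^2+U)\sigma$ with $C(0)=S'(0)=1$ and $C'(0)=S(0)=0$. With all quantities evaluated at $y=L$, put
\begin{equation}
s[U]=\det S,\qquad
\Omega[U]=\begin{pmatrix}S^{-1}C&-S^{-1}\\-(S^\dagger)^{-1}&S'S^{-1}\end{pmatrix}.
\label{DtN}
\end{equation}
The matrix $\Omega$ maps the end values of a solution to $(-\sigma'(0),\sigma'(L))$. With $e=\diag(\vp(0),-\vp(L))$ we need three cases:
\begin{align}
s_V&=s[\vp^2],&\Omega_V&=\Omega[\vp^2],\nonumber\\
s_F&=s[\vp^2+\vp'],&H_F&=r^\dagger\big(\Omega[\vp^2+\vp']+e\big)r,\label{three}\\
s_S&=s[\vp^2+\vp'+d],&H_S&=r^\dagger\big(\Omega[\vp^2+\vp'+d]+e\big)r .\nonumber
\end{align}

\begin{theorem}
For every background of Sec.~4 and every $k>0$, $Z_J^2\to Z^2$, where
\begin{equation}
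\boxed{\;Z=k^{2(N-n)}\,\frac{s_V\,s_S}{s_F^2}\,\det(\Omega_V+\kappa)\,
\frac{\det(k^2+\cB+\hat H_S)^{1/2}}{\det(k^2+ik\sw+\hat H_F)}\;}
\label{main}
\end{equation}
The one-loop potential is (\ref{V1}) with this $Z$.
\end{theorem}

The root is positive at large $k$. If the background has tachyons, $\ln Z$ has the usual imaginary part at small $k$.

\begin{proof}
Let $s_0=\sinh(kL)/k$ and $p_J=\prod_{j=1}^J(k^2+\pi^2j^2/L^2)^n$. Appendix A derives from (\ref{Qdag}) that
\begin{align}
p_J^{-2}\det(\text{scalars})&\to s_0^{-2n}\,s_S^2\det(k^2+\cB+\hat H_S),\nonumber\\
p_J^{-2}\det(k^2+\hat Q_J\hat Q_J^\dagger+ik\sw)&\to s_0^{-2n}\,s_F^2\det(k^2+ik\sw+\hat H_F),\label{limits}\\
p_J^{-1}\det(\text{vectors})&\to s_0^{-n}\,s_V\det(\Omega_V+\kappa).\nonumber
\end{align}
The factors $p_J$ and $s_0$ cancel in (\ref{Z4}).
\end{proof}

No subtraction or normalization condition has been imposed. The off-diagonal blocks of $\Omega$ describe propagation between the branes. The proof does not relate $\cD_i$ to the end values of $d$, so the $\cD_i$ may also be taken as independent sources. Like any effective potential, (\ref{main}) depends on the gauge away from the stationary points.

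We will need one more identity. At finite $J$, $\det(k^2+Q_JQ_J^\dagger)=k^{2(N-n)}\det(k^2+Q_J^\dagger Q_J)$. By Appendix A its limit is
\begin{equation}
\begin{gathered}
s_F\det(k^2+H_F)=k^{2(N-n)}\Delta_Q,\\
\Delta_Q\equiv s[\vp^2-\vp']\det\big(\Omega[\vp^2-\vp']+K-e\big).
\end{gathered}
\label{index}
\end{equation}
Both sides are entire functions of $k^2$ when $N\ge n$; otherwise this holds after multiplying by $k^{2(n-N)}$.

\subsection{Divergences}

Now impose (\ref{elim}), leaving $\eta_i$ arbitrary. This gives the potential $V_0+V_1$ of the brane scalars. From (\ref{K}) we have $K-e=\kappa$, and $\vp'=d$ is constant. Therefore
\begin{equation}
Q^\dagger Q=\mathcal M^2-d ,
\label{QQ}
\end{equation}
where $\mathcal M^2=-\partial_y^2+\vp^2$ is the vector mass operator. Its boundary conditions are $\ep'(0)=\kappa_0\ep(0)$ and $\ep'(L)=-\kappa_L\ep(L)$.

\begin{theorem}
On the backgrounds (\ref{elim}),
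\[
16\pi^2V_1=a_2\Lambda^2+2a_3\Lambda+2a_4\ln\Lambda+\text{finite}.
\]
With $A=qq^\dagger$ and $A'=q\kappa q^\dagger$, the coefficients are
\begin{align}
a_2&=\tr\cD,\nonumber\\
a_3&=-\tfrac L4\tr d^2+\tr A(\bar ww-\cD)+\tfrac12\sum_i\tr K_id,\label{UV}\\
a_4&=\tr d^2-\tfrac12\tr\cD^2-\tfrac12\tr\bar BB-\tr\bar ww\cD\nonumber\\
&\quad+\tr A'(\cD-\bar ww)-\tr A\bar w\bar Aw-\tfrac12\sum_i\tr K_i^2d .\nonumber
\end{align}
\end{theorem}

The proof is in Appendix B. The first term of $a_3$ is a bulk integral of $D^2$. Every other term is a sum of contributions from the separate branes, with $\tr d^2$ in $a_4$ shared equally. So all divergences are local. In particular the logarithmic coefficient of $D^2$ on brane $i$ is proportional to $C_2(G)-T(R_i)$. It is separate from the linear divergence, and one need not reinterpret $L\Lambda$ as a logarithm, as was done in \cite{IM}.

\section{Vacua and Mass Spectrum}

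The classical vacua are the stationary points of (\ref{V0}). Rotating one $\eta_i$ by $G$ leaves $|\partial W_i|^2$ unchanged. Stationarity therefore implies $[D,\mu_i]=0$, so $\mu_0,\mu_L,D$ and $\Phi(y)$ lie in one Cartan subalgebra. On the root space of a root $\alpha$,
\begin{equation}
d=b\equiv\alpha(D),\qquad \vp=\vp_\alpha(y)\equiv by-\alpha(\mu_0).
\end{equation}
All three equations in (\ref{three}) become $f''=(t+\vp_\alpha^2)f$, with $t=k^2$, $k^2+b$ and $k^2+2b$. For $b=0$ the solutions are hyperbolic functions. For $b\neq0$ this is Weber's equation, as in the Abelian problem of \cite{AHK}. With $x=\vp_\alpha/b$, two solutions of unit Wronskian are
\begin{equation}
\begin{aligned}
f_+&=e^{-|b|x^2/2}\,{}_1F_1\!\left(\tfrac14+\tfrac t{4|b|};\tfrac12;|b|x^2\right),\\
f_-&=x\,e^{-|b|x^2/2}\,{}_1F_1\!\left(\tfrac34+\tfrac t{4|b|};\tfrac32;|b|x^2\right).
\end{aligned}
\label{weber}
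\end{equation}
Thus (\ref{main}) is explicit in every classical vacuum, for any superpotential.

For $W=0$ there is a further reduction. The vacuum condition is $\cD_i\eta_i=0$, which gives
\[
\cD_iq_i=q_i\,d .
\]
It follows that $d$ commutes with $K_i$, with $\bar K_i$, and hence with $\kappa_i$. Let $\g_b$ and $R_b$ be the eigenspaces of $d$ and $\cD$ with eigenvalue $b$, of dimensions $n_b$ and $N_b$. Every matrix in (\ref{main}) is block diagonal in $b$.

On $\g_b$ define
\begin{equation}
\begin{gathered}
\Delta_b(t)=\det\big[Y'(L)+\kappa_LY(L)\big],\\
Y''=(t+\vp^2)Y,\qquad Y(0)=1,\qquad Y'(0)=\kappa_0 .
\end{gathered}
\label{Db}
\end{equation}
Here $Y=C+S\kappa_0$ is built from (\ref{weber}). A block expansion, using the Wronskian relation $C'-S'S^{-1}C=-(S^\dagger)^{-1}$, shows that $\Delta_b(k^2)$ equals $s_V\det(\Omega_V+\kappa)$ on $\g_b$.

By Appendix A, $\Delta_b(t)/\Delta_b(t')=\prod_j(t+m_j^2)/(t'+m_j^2)$, where $m_j^2$ are the eigenvalues of $\mathcal M^2$ on $\g_b$. Complex conjugation gives $\Delta_{-b}=\Delta_b$. Since $Q^\dagger Q\ge0$, (\ref{QQ}) gives
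\begin{equation}
m_j^2\ge|b|,\qquad\text{so}\qquad \Delta_b(t)>0\quad\text{for }t>-|b| .
\label{bound}
\end{equation}

Apply (\ref{index}) and (\ref{QQ}) to the block $b$. The fermion factor $s_F\det(k^2+H_F)$ becomes $k^{2(N_b-n_b)}\Delta_b(k^2-b)$. The scalar factor $s_S\det(k^2+\cD+H_S)$ is the same function with $k^2$ replaced by $k^2+b$, namely $(k^2+b)^{N_b-n_b}\Delta_b(k^2)$. Inserting these in (\ref{main}) gives
\begin{equation}
Z=\prod_b\Big(1+\frac b{k^2}\Big)^{N_b-n_b}\ \prod_{b>0}\left[\frac{\Delta_b(k^2)^2}{\Delta_b(k^2-b)\,\Delta_b(k^2+b)}\right]^2 .
\label{Zvac}
\end{equation}
The second product describes massive vector multiplets. Their bosons have squared mass $m_j^2$ and their fermions $m_j^2\pm b$. The first product is an index, and depends on the vacuum only through $D$. If $D=0$, then $Z=1$ identically.

By (\ref{bound}), the scalar factor can vanish at positive $k^2$ only through $(k^2+b)^{N_b-n_b}$ with $b<0$. The vacuum is therefore free of tachyons exactly when $N_b=n_b$ for all $b<0$. This is independent of $L$, and agrees with the finite-dimensional count of negative modes of $|\mu|^2$ \cite{Kir}.

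\section{Effective Potential of the Bulk-Boundary System}

\subsection*{Case A: constant walls}

Take $\eta_i=0$, $W=0$, and constant, mutually commuting $\Phi$, $A_5$ and $D$. For $D=0$ this is the wall background of \cite{IM} with commuting heights. Then $r=0$ and $A_5$ drops out. With $\omega^2=k^2+\vp^2$ and $\omega_d^2=\omega^2+d$, (\ref{main}) becomes
\begin{equation}
Z=\det{}_R\Big(1+\frac\cD{k^2}\Big)\,
\det{}_{\g}\left[\Big(1+\frac{\vp^2}{k^2}\Big)\frac{\omega\sinh\omega_dL}{\omega_d\sinh\omega L}\right].
\end{equation}
The first factor is the boundary loop of \cite{IM}. At $D=0$ nothing depends on $L$. The wall-induced Casimir energy thus cancels against the vector and fermion loops, as expected in \cite{IM}, and it does so to all orders in the heights.

\subsection*{Case B: one doublet}

Take $G=SU(2)$, $W=0$, one doublet $\eta$ at $y=0$, $\vp=d=0$, and a brane source $\cD$. Put $h=k\coth kL$ and $c=g^2|\eta|^2/4$. Then $\kappa_0=c$ and $H_S=H_F=hA$, with $A=g^2(\frac12|\eta|^2-\frac14\eta\eta^\dagger)$. We obtain
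\begin{equation}
Z=\frac{k^2+hc}{k^2(k^2+2hc)^2}\Big[(k^2+hc)(k^2+2hc)+\det\cD+\frac{g^2}4\,h\,\eta^\dagger\cD\eta\Big].
\end{equation}
The three nontrivial eigenvalue equations in Case B of \cite{IM} all appear here. One is the factor $k^2+hc$. The other two are the bracket with only $\det\cD$, or only $\eta^\dagger\cD\eta$, kept. The multiplicities differ because \cite{IM} keeps the scalar loop alone, in another gauge.

\subsection*{Case C: two $D$-flat branes}

Let $\mu_0=\mu_L=0$, so that $\Phi=D=0$. Allow any superpotentials and $F$-terms with $\cB_i\ge0$. Define
\[
\mathsf N_i^S=\hat q_i^\dagger(k^2+\cB_i)^{-1}\hat q_i,\qquad
\mathsf N_i^F=\hat q_i^\dagger(k^2+ik\sw_i)^{-1}\hat q_i,\qquad
\mathsf N_i^V=\kappa_i/k^2,
\]
and the reflection matrices $\rho=(1-k\mathsf N)(1+k\mathsf N)^{-1}$. Each $\mathsf N$ has non-negative Hermitian part, so $\|\rho\|\le1$.

After $L$-independent factors are extracted, each determinant in (\ref{main}) has the form
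\[
\det\big[1+k\coth(kL)(\mathsf N_0+\mathsf N_L)+k^2\mathsf N_L\mathsf N_0\big].
\]
With $x=e^{-2kL}$, the matrix in brackets equals
\[
(1-x)^{-1}\big[(1+k\mathsf N_L)(1+k\mathsf N_0)-x(1-k\mathsf N_L)(1-k\mathsf N_0)\big].
\]
The powers of $1-x$ cancel between bosons and fermions. Hence the whole $L$-dependence of $V_1$ is the convergent integral
\begin{equation}
E_{\rm Cas}=\int\frac{d^4k}{(2\pi)^4}\ln
\frac{\det(1-x\rho_0^S\rho_L^S)^{1/2}\,\det(1-x\rho_0^V\rho_L^V)}{\det(1-x\rho_0^F\rho_L^F)} .
\label{lifshitz}
\end{equation}
This is a formula of Lifshitz type (compare \cite{CFM}), exact in the $F$-terms and the Higgs expectation values. In a supersymmetric vacuum $\cB=\sw^2$ and $\sw\hat q=0$. Then $\mathsf N^S=\mathsf N^F=\hat\kappa/k^2$ and $E_{\rm Cas}=0$.

\subsection*{Case D: vacua with $D$-term breaking}

\begin{theorem}
Let $W=0$. In any tachyon-free vacuum, up to terms that vanish as $\Lambda\to\infty$,
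\begin{equation}
\boxed{\begin{aligned}
16\pi^2V_1={}&\Lambda^2\tr\cD+\tr d^2\Big(\frac{\Lambda L}2+\ln\frac\Lambda2-\frac12\Big)\\
&+\sum_{b\ne0}(N_b-n_b)\frac{b^2}2\Big(\ln\frac{|b|}{\Lambda^2}-\frac12\Big)\\
&-2\sum_{b>0}\int_{-b}^b(b-|t|)\ln\Delta_b(t)\,dt .
\end{aligned}}
\label{Evac}
\end{equation}
In the other vacua this is the real part of $16\pi^2V_1$.
\end{theorem}

\begin{proof}
With $\tau=k^2$, we have $16\pi^2V_1=\int_0^{\Lambda^2}\tau\ln Z\,d\tau$. For the first product in (\ref{Zvac}) use $\tr d=0$ and
\[
\int_0^{\Lambda^2}\tau\ln\Big|1+\frac b\tau\Big|d\tau=b\Lambda^2+\frac{b^2}2\Big(\ln\frac{|b|}{\Lambda^2}-\frac12\Big)+o(1).
\]
For the second product put $f=\ln\Delta_b$. Then
\[
2f(\tau)-f(\tau+b)-f(\tau-b)=-\int_{-b}^b(b-|t|)f''(\tau+t)\,dt .
\]
Since $f''<0$, the integrations can be exchanged. The $\tau$ integral is
\[
-\int_0^{\Lambda^2}\tau f''(\tau+t)\,d\tau=f(\Lambda^2+t)-\Lambda^2f'(\Lambda^2+t)-f(t).
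\]
The large-$t$ solution of (\ref{Db}) gives $f(t)=n_b\big(L\sqrt t+\ln\frac{\sqrt t}2\big)+O(t^{-1/2})$. This holds in a sector about the positive axis, so it can be differentiated. The first two terms on the right therefore add to $n_b(\frac{\Lambda L}2+\ln\frac\Lambda2-\frac12)+o(1)$. Finally $\int_{-b}^b(b-|t|)dt=b^2$ and $2\sum_{b>0}n_bb^2=\tr d^2$.
\end{proof}

This provides a check on Theorem 2. Inserting $\cD q=qd$ and $K=\kappa+e$ in (\ref{UV}) gives $a_3=\frac L4\tr d^2$ and $a_4=\tr d^2-\frac12\tr\cD^2$. These reproduce the $\Lambda$-dependence of (\ref{Evac}).

As an example take $G=U(2)$, with a doublet and an antidoublet at $y=0$ and an empty brane at $y=L$. Let $\zeta_0^aT^a=\frac12\hat g^2\xi\,\mathbf 1$ in the doublet representation, with $\xi>0$. The doublet $(v,0)$ and antidoublet $(\tilde v,0)$ form a vacuum whenever $|v|^2-|\tilde v|^2=\xi$.

The nonzero eigenvalues of $d$ and of $\cD$ are $\pm b$, with $b=\hat g^2\xi/2L$ and multiplicity one. So there are no tachyons. On $\g_b$ we have $\vp=b(y-L)$, $\kappa_L=0$ and $\kappa_0=\frac12\hat g^2(|v|^2+|\tilde v|^2)$. Hence
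\begin{equation}
8\pi^2V_1=b^2\Big(\frac{\Lambda L}2+\ln\frac\Lambda2-\frac12\Big)
-\int_{-b}^b(b-|t|)\ln\big[f_+'+\kappa_0f_+\big]_{x=L}\,dt .
\end{equation}
Since $f_+>0$ for $t\ge-b$, the potential decreases strictly with $\kappa_0$. The classical flat direction becomes a runaway at one loop, for every $L$ and $\xi$.

The vacuum condition for $W=0$ does not involve $L$, so a vacuum can be followed to large $L$ at fixed $\eta_i$. The linear divergence in (\ref{Evac}) is proportional to $1/L$, like the tree energy, and renormalizes the bulk couplings. Let $V_1^{\rm fin}$ be (\ref{Evac}) with the power divergences dropped and $\Lambda$ in the logarithms replaced by a fixed scale.

\begin{theorem}
Put $\beta_\alpha=\alpha(\mu_0+\mu_L)$. As $L\to\infty$,
\begin{equation}
V_1^{\rm fin}=-\frac1{16\pi^2L}\sum_{\alpha:\,\beta_\alpha>0}\beta_\alpha\sum_{i=0,L}\alpha(\mu_i)\,|\alpha(\mu_i)|+O\Big(\frac{\ln L}{L^2}\Big).
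\label{largeL}
\end{equation}
Each root with $\beta_\alpha>0$ makes a strictly negative contribution.
\end{theorem}

The proof is in Appendix C. This term falls off only as fast as the tree energy, and it is absent for Abelian $G$. It can be written as
\[
-\frac12\int_0^L\delta\tau_{ab}(\Phi)D^aD^b\,dy,\qquad
\delta\tau_{ab}=\frac1{4\pi^2}\sum_{\alpha>0}\alpha_a\alpha_b|\alpha(\Phi)| .
\]
Here $\delta\tau$ is the known one-loop correction to the gauge coupling on the 5D Coulomb branch \cite{Sei}, which did not enter the derivation.

\section{Conclusion}

The one-loop potential of the Mirabelli-Peskin model is given by (\ref{main}) for any gauge group and any brane matter. The $\delta(0)$ terms express a boundary condition that ties the odd bulk fields to the brane fields. Once that condition is built into the variables, the KK tower enters only through the solutions of three ordinary differential equations. In every classical vacuum these are Weber or hyperbolic functions. The Casimir energy is then given by (\ref{lifshitz}) for $D$-flat branes and by (\ref{Evac}) for $D$-term breaking without a superpotential.

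Our results are restricted to one loop, flat space and canonical kinetic terms. As in any 5D gauge theory, the local terms (\ref{UV}) must be fixed by matching to a more complete theory.

\appendix
\section{Limit of the Truncated Determinants}

Let $G_0=(k^2-\partial_y^2)^{-1}$ with Dirichlet conditions. It is trace class and commutes with $\Pi$. We use the matrix Gelfand-Yaglom formula \cite{GY,For}: for a continuous matrix potential $U$,
\begin{equation}
\det\big(1+G_0^{1/2}UG_0^{1/2}\big)=s[U]/s_0^n .
\label{GYf}
\end{equation}
We also use that the Fredholm determinant is continuous in the trace norm.

\paragraph{Scalars and fermions.}
Consider the sesquilinear form
\[
\|Q_J^\dagger(\sigma,u)\|^2+\langle\sigma,(k^2+d)\sigma\rangle+u^\dagger(k^2+X)u ,
\]
where $X$ is any matrix. Make the shift (\ref{shift}), use (\ref{Qdag}), and substitute $\tilde\sigma=G_0^{1/2}\chi$. The substitution divides the determinant by $p_J$.

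Since $P\tilde\sigma'=\tilde\sigma'$ and $\tilde\sigma$ vanishes at the ends, the terms with one derivative in the $\tilde\sigma\tilde\sigma$ block add up to $\langle\tilde\sigma,\vp'\tilde\sigma\rangle$. The $\chi\chi$ block is therefore
\[
1+\Pi G_0^{1/2}(\vp'+\vp P\vp+d)\,G_0^{1/2}\Pi .
\]
The operator $G_0^{1/2}$ is Hilbert-Schmidt and $P,\Pi\to1$ strongly. So the second term converges in trace norm. The blocks involving $u$ have rank at most $N$. They converge in norm, because $\partial_yG_0^{1/2}$ is bounded and $\Pi\ell\to\ell$ in $L^2$.

The determinant thus converges to the Fredholm determinant of the form
\[
\int_0^L\big(|-\sigma'+\vp\sigma|^2+\sigma^\dagger(k^2+d)\sigma\big)dy+u^\dagger(k^2+X)u,
\qquad(\sigma(0),\sigma(L))=ru .
\]
An integration by parts turns the integral into that of a Schr\"odinger operator with $U=\vp^2+\vp'+d$, plus the boundary term $(ru)^\dagger e\,ru$.

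By (\ref{GYf}), the $\chi\chi$ block has determinant $s_S/s_0^n$. Its Schur complement is the value of the form on the solution with end values $ru$, which is $u^\dagger(k^2+X+H_S)u$. The limit is
\[
s_0^{-n}s_S\det(k^2+X+H_S).
\]
Zeros of $s_S$ are covered by analyticity in $k$.

The same argument applies on the doubled space, where $X$ may mix $u$ with $\bar u$. The conjugate potential has the same $s$, since (\ref{GYf}) is real. The choice $X=\cB$ gives the first line of (\ref{limits}). The choice $X=ik\sw$, $d=0$ gives the second.

\paragraph{Vectors.}
Take the reference form $\int(|\ep'|^2+k^2|\ep|^2)dy$ on $H^1[0,L]$. It is diagonal in the cosines, with truncated determinant $k^{2n}p_J$. A bounded potential $U$ is trace class relative to it. So is a boundary term with matrix $E$, because evaluation at an end point is bounded on $H^1$. The truncated ratios therefore converge to a Fredholm determinant.

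Split $H^1$ into functions vanishing at the ends and solutions of $\ep''=k^2\ep$. These subspaces are orthogonal in the reference form. The Schur complement gives
\[
\frac{s[U]}{s_0^n}\,\frac{\det(\Omega[U]+E)}{\det\Omega[0]},\qquad\det\Omega[0]=k^{2n}.
\]
For $U=\vp^2$ and $E=\kappa$ this is the third line of (\ref{limits}). The ratio of these Fredholm determinants at two values of $k^2$ gives the product formula for $\Delta_b$ used in Sec.~6.

For $Q_J^\dagger Q_J$ the potential is $\vp\Pi\vp-\vp'$ and $E=K-e$. Since $\vp\Pi\vp\to\vp^2$ strongly, the same argument gives (\ref{index}).

\section{Large Momentum Expansion}

Put $\Delta_V=s_V\det(\Omega_V+\kappa)$ and $\Gamma_{S,F}=(k^2+H_{S,F})^{-1}$. Using (\ref{index}), we rewrite (\ref{main}) as
\begin{align}
\ln Z={}&\ln\frac{\Delta_V}{\Delta_Q}+\ln\frac{s_S}{s_F}+\ln\det\big(1+\Gamma_F(H_S-H_F)\big)\nonumber\\
&+\tfrac12\ln\det(1+\hat\Gamma_S\cB)-\ln\det(1+k^2\Gamma_F\bar w\bar\Gamma_Fw).
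\label{five}
\end{align}
We expand each term, dropping $O(k^{-5})$.

\paragraph{The first two terms.}
Let $G_+=(k^2+\mathcal M^2)^{-1}$, and let $G_-$ be the corresponding Dirichlet resolvent. By (\ref{QQ}) and (\ref{three}), the first two terms are
\[
-\Tr\ln(1-G_+d)+\Tr\ln(1+2G_-d)-\Tr\ln(1+G_-d).
\]
The $G_\pm$ are symmetric and $d$ is antisymmetric, so odd powers of $d$ drop out. Fourth and higher powers are $O(k^{-7})$.

In the quadratic term, $\vp^2$ contributes only at $O(k^{-5})$. The same holds for $\kappa$, which changes $G_+$ by a finite-rank operator of norm $O(k^{-3})$. The free KK sum then gives
\[
\Tr(G_\pm d)^2=\Big(\frac L{4k^3}\pm\frac1{2k^4}\Big)\tr d^2 .
\]
The two terms add up to
\begin{equation}
\tfrac12\Tr(G_+d)^2-\tfrac32\Tr(G_-d)^2=\Big(-\frac L{4k^3}+\frac1{k^4}\Big)\tr d^2 .
\label{t12}
\end{equation}

\paragraph{The last three terms.}
At distance $y$ from a brane, the solution with unit value on that brane and zero on the other is $e^{-ky}(1+O(y/k))$, up to exponentially small terms. Hence $\Omega=k+O(1/k)$. By Green's identity, the difference of the scalar and fermion $\Omega$ is $\int\sigma_F^\dagger d\,\sigma_S\,dy=d/2k+O(k^{-3})$, where $\sigma_{S,F}$ are these solutions. With $e=K-\kappa$ we get
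\[
H_S-H_F=\frac{q\,d\,q^\dagger}{2k}+O(k^{-3}),\qquad
\Gamma_{S,F}=\frac1{k^2}-\frac A{k^3}+\frac{A'}{k^4}+O(k^{-5}).
\]
The third, fourth and fifth terms of (\ref{five}) are, respectively,
\begin{gather*}
\sum_i\Big(\frac{\tr K_id}{2k^3}-\frac{\tr K_i^2d}{2k^4}\Big),\\
\tr\Big(\frac1{k^2}-\frac A{k^3}+\frac{A'}{k^4}\Big)(\bar ww+\cD)-\frac{\tr(\bar ww+\cD)^2+\tr\bar BB}{2k^4},\\
-\frac{\tr\bar ww}{k^2}+\frac{2\tr A\bar ww}{k^3}-\frac{2\tr A'\bar ww+\tr A\bar w\bar Aw-\frac12\tr(\bar ww)^2}{k^4}.
\end{gather*}
Adding these to (\ref{t12}) gives $\ln Z=a_2k^{-2}+a_3k^{-3}+a_4k^{-4}+O(k^{-5})$ with the coefficients (\ref{UV}). Integration with the measure $k^3dk/8\pi^2$ proves Theorem 2.

\section{Large Separation}

Fix $\beta>0$ and let $b=\beta/L$. The functions $\vp_\alpha$ on $\g_b$ increase with slope $b$ and are bounded uniformly in $L$. We show that
\begin{equation}
\int_{-b}^b(b-|t|)\ln\Delta_b(t)\,dt=b^2\Big[\sum_{\alpha:\,\alpha(D)=b}\int_0^L|\vp_\alpha|\,dy+O(\ln L)\Big].
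\label{claim}
\end{equation}

\paragraph{The value at $t=b$.}
Here the equation is $\sigma''=(\vp_\alpha^2+\vp_\alpha')\sigma$, and its Dirichlet solution is elementary:
\[
S(L)=\int_0^L\exp\Big(\int_y^L\vp_\alpha-\int_0^y\vp_\alpha\Big)dy .
\]
Since $\vp_\alpha$ increases, the maximum of the exponent is $\int_0^L|\vp_\alpha|$. The exponent has bounded derivative, so $\ln S(L)=\int_0^L|\vp_\alpha|+O(\ln L)$.

The form $\Omega_V+\kappa$ is the minimum of $\int(|\ep'|^2+b|\ep|^2+|\vp\ep|^2)dy$ at fixed end values, plus the boundary term. Dropping $\vp$ and $\kappa$ bounds it below by $\sqrt b\tanh(\sqrt bL/2)$. A trial function supported within a fixed distance of the ends bounds it above by a constant. So $\ln\det(\Omega_V+\kappa)=O(\ln L)$, and $\ln\Delta_b(b)$ equals the bracket in (\ref{claim}).

\paragraph{The variation in $t$.}
For $|t|<b$,
\[
0\le\ln\frac{\Delta_b(b)}{\Delta_b(t)}=\sum_j\ln\frac{b+m_j^2}{t+m_j^2}.
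\]
By (\ref{bound}), each of the lowest $n_b$ terms is at most $\ln\frac{2b}{b+t}$. The integral of this against $b-|t|$ is $O(b^2)$.

To bound the other terms, drop $\kappa\ge0$. This lowers the eigenvalues and leaves $n_b$ scalar Neumann problems. In each, the level numbered $j=0,1,\dots$ is at least $\pi^2j^2/L^2$.

That level is also at least $\pi bj/2$. To see this, impose Neumann conditions at the ends of the interval where $\vp_\alpha^2<E$, whose length is at most $2\sqrt E/b$. This lowers the levels again, and leaves at most $\lceil2E/\pi b\rceil$ of them below $E$.

For $j\ge1$ the level therefore exceeds $b$ by a factor of at least $\pi/2$, and its term is at most a constant times $b/m^2$. The sum is bounded by a constant times $\sum_{j\ge1}\min(1/j,\ \beta L/j^2)=O(\ln L)$. This proves (\ref{claim}).

All other terms of $V_1^{\rm fin}$ are $O(\ln L/L^2)$. Finally,
\[
\int_0^L|\vp_\alpha|\,dy=\frac L{2\beta_\alpha}\sum_i\alpha(\mu_i)|\alpha(\mu_i)|>0 .
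\]
Inserting this and (\ref{claim}) in (\ref{Evac}) gives Theorem 4.

\end{document}
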